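# A short proof that the étale Brauer–Manin set commutes with Weil restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Liang proved that a smooth, geometrically connected, quasi-projective variety over a number field has the same étale Brauer–Manin set as its Weil restriction to any subfield. We give a short proof that uses only class field theory and standard facts about étale cohomology and fundamental groups. A compactness argument lifts the adelic point to a geometrically simply connected cover. On the Weil restriction of that cover, every Brauer class is a corestriction plus a constant. Smoothness is not needed.

## 1. Introduction

Let $L/K$ be an extension of number fields. For a quasi-projective $L$-scheme $X$, write $X'=R_{L/K}X$ for its Weil restriction. Since $\mathbf A_K\otimes_KL=\mathbf A_L$, there is a canonical bijection $\Phi\colon X(\mathbf A_L)\to X'(\mathbf A_K)$.

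The étale Brauer–Manin set of a variety $V$ over a number field $k$ is
$$V(\mathbf A_k)^{\mathrm{et,Br}}=\bigcap_{h\colon Y\to V}\ \bigcup_{[\sigma]\in H^1(k,G)}{}_\sigma h\bigl({}_\sigma Y(\mathbf A_k)^{\mathrm{Br}}\bigr),$$
where $h$ runs over all torsors under finite $k$-groups $G$. Here $\mathrm{Br}$ denotes the torsion subgroup of $H^2(-,\mathbf G_m)$, which is the whole group for smooth varieties.

**Theorem.** *Let $X$ be a geometrically connected quasi-projective $L$-scheme. Then*
$$\Phi\bigl(X(\mathbf A_L)^{\mathrm{et,Br}}\bigr)=X'(\mathbf A_K)^{\mathrm{et,Br}}.$$

For smooth $X$ this is exactly the main theorem of Cao and Liang [CL, Theorem 1.1].

### Previous results

Colliot-Thélène and Poonen [CP, p. 95, Remark 5] asked whether the Brauer–Manin obstruction is invariant under Weil restriction. Stoll [St, Proposition 5.15] proved invariance for the finite descent obstruction. The proof of Cao and Liang for the étale Brauer–Manin set uses:

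- the equality of the descent and étale Brauer–Manin sets, due to Demarche, Skorobogatov and Cao–Demarche–Xu (see [CDX]);
- Cao's theorem that étale Brauer–Manin points lift to étale Brauer–Manin points on twists of a torsor [Ca, Théorème 1.1];
- universal torsors of $n$-torsion, whose existence rests on the descent theory of Harari and Skorobogatov [HSk];
- the description of the mixed terms in the degree two Künneth formula [SZ, Ca];
- Stoll's cofinal families of coverings [St, §5].

For the ordinary Brauer–Manin set, Liang, Liu and Zhang [LLZ, Theorem C] compared the two Brauer groups when $X$ is smooth and projective with torsion-free geometric Picard group. Chen and Huang [CH] deduced from [CL] the equality of Brauer–Manin sets when $X$ is smooth and $\pi_1^{\mathrm{ab}}(\overline X)=0$. A recent preprint of Zhang [Zh] obtains this equality for all smooth, geometrically integral, quasi-projective $X$. Combined with the covering argument of [CL, §5], Zhang's theorem gives a second route to the smooth case of the Theorem.

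### What is new

The contribution is a simpler proof, which also covers singular $X$. It uses none of the results above.

The difficulty in comparing the Brauer groups of $X$ and $X'$ comes from the mixed terms $H^1\otimes H^1$ in the cohomology of the product $\overline{X'}$. Cao and Liang kill these terms with a second torsor over each finite cover. They must therefore lift the adelic point twice, which is why they need Cao's theorem. The route through [Zh] needs the full Brauer–Manin comparison on each finite cover, where the mixed terms are in general present. (I have seen only the statement of [Zh], not its proof.)

We instead lift the point once, to the universal cover (Proposition 2). There $H^1=0$, so mixed terms never arise, and only the simplest case of the Brauer–Manin comparison is needed (Proposition 3). Both inclusions then follow from the adjunction between base change and Weil restriction.

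Several ideas come from earlier work. The compactness argument adapts that of Harari and Stix [HSt, §1] for the finite descent obstruction; see also [St, Lemma 5.7]. Pridham [Pr] remarks that, for smooth proper varieties, pro-étale covers recover the étale Brauer–Manin obstruction by Tychonoff's theorem. The use of corestriction goes back to [CP], and Proposition 3 is a degenerate form of the spectral sequence comparison in [CL, §4].

## 2. Conventions and standard facts

Throughout, $k$ is a number field, $\Gamma_k=\mathrm{Gal}(\bar k/k)$, and $\overline V=V\times_k\bar k$. A *variety* is a quasi-projective scheme over a field. A scheme is *simply connected* if it is nonempty and connected and all its finite étale covers split. A $k$-scheme $U$ is *geometrically simply connected* if $\overline U$ is simply connected.

A *pro-variety* is the limit $U=\varprojlim U_i$ of a directed inverse system of varieties with finite transition maps. It is a quasi-compact separated scheme. Its finite étale covers come from finite level, and étale cohomology commutes with the limit [EGA, §8 and 17.7.8], [Mi, III.1.16]. Hence the Brauer–Manin pairing $\langle u,b\rangle=\sum_v\mathrm{inv}_v\,b(u_v)$ is defined on $U$, and
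$$U(\mathbf A_k)^{\mathrm{Br}}=\varprojlim U_i(\mathbf A_k)^{\mathrm{Br}}.$$
Products, base changes and Weil restrictions of pro-varieties are formed level by level.

Let $\mu$ be the étale sheaf of all roots of unity, and write $H^n(U)=H^n(U,\mu)$. By the Kummer sequence, $H^2(U)$ surjects onto $\mathrm{Br}(U)$. So $U(\mathbf A_k)^{\mathrm{Br}}$ is the set of adelic points orthogonal to $H^2(U)$.

We use the following classical facts.

**(A) Number fields** [CF, Chapters VI and VII]. The local invariants of a class in $\mathrm{Br}(k)$ sum to zero. Any two distinct non-complex places form the ramification set of a quaternion algebra. By Chebotarev's theorem, a finite Galois extension of $k$ in $\bar k$ is determined by the places that split completely in it. Finally, $H^3(k,\bar k^\times)=0$ [CF, VII, §11.4]. Since $\bar k^\times/\mu(\bar k)$ is uniquely divisible, we get
$$H^2(k,\mu)=\mathrm{Br}(k),\qquad H^3(k,\mu)=0.$$

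**(B) Twisting** [Sk, §2.2]. Let $Y\to V$ be a torsor under a finite $k$-group $G$, and let $\sigma\colon\Gamma_k\to G(\bar k)$ be a cocycle. The twist ${}_\sigma Y$ is obtained from $\overline Y$ by twisting the Galois action by $\sigma$. A $k$-morphism $t\colon T\to V$ lifts to ${}_\sigma Y$ if and only if $t^*[Y]\in H^1(T,G)$ is the image of $[\sigma]$.

**(C) Fundamental groups** [SGA1, IX.6.1 and XIII.4.6]. If $U$ is a geometrically simply connected pro-variety over $k$, then $\pi_1(U)\to\Gamma_k$ is an isomorphism. A product of two simply connected pro-varieties over $\bar k$ is simply connected, by the formula $\pi_1(A\times B)=\pi_1(A)\times\pi_1(B)$ in characteristic zero.

**(D) Base change.** Let $A$ and $B$ be pro-varieties over $\bar k$. Pullback from $B$ identifies $R^n\mathrm{pr}_{A*}\mu$, for $\mathrm{pr}_A\colon A\times B\to A$, with the constant sheaf $H^n(B)$. For smooth varieties this is the smooth base change theorem. For arbitrary varieties see [SGA4½, Th. finitude, 1.9]. The statement passes to limits.

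**(E) Corestriction** (cf. [CS, §3.8]). For a pro-variety $W$ over $K$, the norm along $W_L\to W$ induces $\mathrm{cor}\colon H^2(W_L)\to H^2(W)$. Corestriction commutes with base change, is the sum over the sheets for a split cover, and preserves the invariants of local fields. Therefore, if $w\in W(\mathbf A_K)$ has base change $w_L\in W_L(\mathbf A_L)$, then
$$\langle w,\mathrm{cor}\,a\rangle=\langle w_L,a\rangle\qquad\text{for all }a\in H^2(W_L).\tag{1}$$

## 3. Lifting to a simply connected cover

**Lemma 1.** *Let $Y$ be a $k$-variety and let $y\in Y(\mathbf A_k)^{\mathrm{Br}}$. The points $y_v$, for $v$ not complex, all lie on one connected component of $Y$. That component is geometrically connected.*

*Proof.* Fix a finite place $v_0$, and let $C$ be the component containing $y_{v_0}$. Let $F$ be its field of constants, so that $F/k$ is finite and $C$ is geometrically connected over $F$. Each $y_v$ that lies on $C$ gives a $k$-embedding $F\to k_v$, hence a place $\tilde v$ of $F$ above $v$ with $F_{\tilde v}=k_v$. Let $S$ be the set of these places $\tilde v$.

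A class $\alpha\in\mathrm{Br}(F)$ can be pulled back to $C$ and extended by zero to $Y$. Pairing it with $y$ gives
$$\sum_{w\in S}\mathrm{inv}_w\,\alpha=0.$$
If some non-complex place $w$ of $F$ were outside $S$, the quaternion algebra ramified exactly at $\tilde v_0$ and $w$ would violate this equation. So $S$ contains every non-complex place of $F$.

In particular, $\tilde v_0$ is the only place above $v_0$. Hence $[F:k]=[F_{\tilde v_0}:k_{v_0}]=1$, and both assertions follow. ∎

**Proposition 2.** *Let $V$ be a geometrically connected $k$-variety and let $x\in V(\mathbf A_k)$. The following are equivalent.*

(i) *$x\in V(\mathbf A_k)^{\mathrm{et,Br}}$.*

(ii) *There are a geometrically simply connected pro-variety $U$ over $k$, a $k$-morphism $f\colon U\to V$, and a point $u\in U(\mathbf A_k)^{\mathrm{Br}}$ with $f(u)=x$.*

*Proof.* **(ii) ⇒ (i).** Let $Y\to V$ be a torsor under a finite $k$-group $G$. By (C),
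$$H^1(U,G)=H^1(\pi_1(U),G(\bar k))=H^1(k,G).$$
By (B), $f$ therefore lifts to a morphism $U\to{}_\sigma Y$ for some $\sigma$. The image of $u$ lies in ${}_\sigma Y(\mathbf A_k)^{\mathrm{Br}}$ and lifts $x$.

**(i) ⇒ (ii).** Write the arithmetic fundamental group $\pi_1(V)$ as the limit of its finite quotients $G_i$. Let $(Y_i\to V)$ be the corresponding inverse system of connected Galois covers. Each $Y_i$ is a torsor under the constant group $G_i$, so its twists are given by continuous homomorphisms $\Gamma_k\to G_i$.

Let $E_i$ be the set of triples $(\sigma,C,y)$ in which

- $\sigma\colon\Gamma_k\to G_i$ is a continuous homomorphism;
- $C$ is a connected component of ${}_\sigma Y_i$ and is geometrically connected;
- $y\in C(\mathbf A_k)^{\mathrm{Br}}$ lifts $x$.

*Step 1: $E_i$ is nonempty.* By (i), $x$ lifts to some $y\in{}_\sigma Y_i(\mathbf A_k)^{\mathrm{Br}}$. Let $C$ be the component given by Lemma 1. The finite étale map $C\to V$ is surjective because $V$ is connected. At each complex place $v$, replace $y_v$ by a point of $C$ above $x_v$. Since $\mathrm{Br}(\mathbf C)=0$ and Brauer classes on $C$ extend by zero, the resulting point lies in $C(\mathbf A_k)^{\mathrm{Br}}$.

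*Step 2: only finitely many pairs $(\sigma,C)$ occur in $E_i$.* Let $(\sigma,C,y)\in E_i$. By (B), the restriction of $[\sigma]$ to $k_v$ is $x_v^*[Y_i]$. So $v$ splits completely in the fixed field of $\ker\sigma$ if and only if $x_v^*[Y_i]$ is trivial. This condition does not involve $\sigma$. By (A), all the $\sigma$ that occur have the same open kernel $N$. There are finitely many homomorphisms $\Gamma_k/N\to G_i$, and each twist has finitely many components.

*Step 3: $E_i$ is compact.* Fix $(\sigma,C)$. Spread out $C\to V$ to a finite morphism of models over a ring of $S$-integers, with $S$ finite and $x_v$ integral for $v\notin S$. For such $v$, every lift of $x_v$ to $C(k_v)$ is integral. The set of lifts of $x$ to $C(\mathbf A_k)$ is thus the full product
$$\prod_v C_{x_v}(k_v)$$
of finite sets, which is a compact Hausdorff space.

Any given $b\in\mathrm{Br}(C)$ extends to the model after enlarging $S$. As $\mathrm{Br}(\mathcal O_v)=0$, the function $y\mapsto\langle y,b\rangle$ on this product depends on only finitely many coordinates. Orthogonality to $\mathrm{Br}(C)$ is therefore a closed condition. By Step 2, $E_i$ is a finite disjoint union of compact Hausdorff spaces.

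*Step 4: passage to the limit.* Let $j\ge i$, and let $\sigma\colon\Gamma_k\to G_j$ induce $\tau\colon\Gamma_k\to G_i$. The equivariant map $\overline{Y_j}\to\overline{Y_i}$ descends to a finite étale map ${}_\sigma Y_j\to{}_\tau Y_i$. It sends a geometrically connected component onto a geometrically connected component. Taking images gives continuous maps $E_j\to E_i$, compatible with composition.

A directed inverse limit of nonempty compact Hausdorff spaces is nonempty. Choose $(\sigma_i,C_i,y_i)_i\in\varprojlim E_i$, and put
$$U=\varprojlim C_i,\qquad u=(y_i)_i\in U(\mathbf A_k)^{\mathrm{Br}}.$$
The projection $f\colon U\to V$ sends $u$ to $x$.

*Step 5: $\overline U$ is simply connected.* It is nonempty and connected because every $\overline{C_i}$ is.

First, every finite étale cover of $\overline V$ splits over $\overline{C_j}$ for large $j$. Indeed, such a cover descends to a cover $Z_0\to V_F$ with $F/k$ finite, so it is open and closed in $Z_0\times_k\bar k$. For large $j$, the finite étale cover $Z_0\to V$ splits over $Y_j$. The given cover then splits over $\overline{Y_j}$, of which $\overline{C_j}$ is a component.

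Now any finite étale cover of $\overline U$ is pulled back from some cover $Z\to\overline{C_i}$. Choose $j\geq i$ such that $Z\times_{\overline V}\overline{C_j}$ is a split cover of $\overline{C_j}$. Its open and closed subscheme $Z\times_{\overline{C_i}}\overline{C_j}$ is then also split. Hence so is the pullback of $Z$ to $\overline U$. ∎

## 4. The simply connected case

For a pro-variety $U$ over $L$, let $U'=R_{L/K}U$, and let $p\colon U'_L\to U$ be the morphism adjoint to $\mathrm{id}_{U'}$. By the definition of $\Phi$,
$$p\bigl(\Phi(u)_L\bigr)=u\qquad\text{for all }u\in U(\mathbf A_L).\tag{2}$$

**Proposition 3.** *Let $U$ be a geometrically simply connected pro-variety over $L$. Then $U'$ is geometrically simply connected, and*
$$\Phi\bigl(U(\mathbf A_L)^{\mathrm{Br}}\bigr)\subset U'(\mathbf A_K)^{\mathrm{Br}}.$$

*Proof.* We begin with two consequences of the vanishing of $H^1$ on simply connected pro-varieties.

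First, let $W$ be a geometrically simply connected pro-variety over a number field $k$. Since $H^1(\overline W)=0$, the Hochschild–Serre spectral sequence and (A) give an exact sequence
$$\mathrm{Br}(k)\to H^2(W)\to H^2(\overline W)^{\Gamma_k}\to H^3(k,\mu)=0.\tag{3}$$

Second, let $A$ and $B$ be simply connected pro-varieties over $\bar K$. Since $H^1(B)=0$, the Leray spectral sequence of $\mathrm{pr}_A$ and (D) give an exact sequence
$$0\to H^2(A)\to H^2(A\times B)\to H^2(B).$$
The last map has the section $\mathrm{pr}_B^*$. So the two pullbacks give an isomorphism
$$H^2(A)\oplus H^2(B)\xrightarrow{\ \sim\ }H^2(A\times B).\tag{4}$$

Now let $\iota$ run over the $K$-embeddings $L\to\bar K$, and put $U_\iota=U\times_{L,\iota}\bar K$. Regard $U\xleftarrow{\,p\,}U'_L\to U'$ as a diagram of $K$-schemes. Its base change to $\bar K$ is
$$\coprod_\iota U_\iota\ \xleftarrow{\ \coprod p_\iota\ }\ \coprod_\iota\overline{U'}\ \longrightarrow\ \overline{U'},$$
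where the $p_\iota$ are the projections of the standard decomposition $\overline{U'}=\prod_\iota U_\iota$. In particular, $\overline{U'}$ is simply connected by (C).

Since corestriction commutes with base change, the map $\sum p_\iota^*$ is $\Gamma_K$-equivariant and the following square commutes:
$$\begin{array}{ccc}
H^2(U)&\longrightarrow&\Bigl(\bigoplus_\iota H^2(U_\iota)\Bigr)^{\Gamma_K}\\[4pt]
{\scriptstyle\mathrm{cor}\,\circ\, p^*}\Big\downarrow&&\Big\downarrow{\scriptstyle\sum p_\iota^*}\\[4pt]
H^2(U')&\longrightarrow&H^2(\overline{U'})^{\Gamma_K}.
\end{array}$$

The right arrow is bijective by (4) and induction on the number of factors.

The top arrow is surjective. Indeed, $\Gamma_K$ permutes the summands transitively, and the stabilizer of a fixed embedding is $\Gamma_L$. Projection to that summand identifies the upper right group with $H^2(\overline U)^{\Gamma_L}$, so (3) for $U$ applies.

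The kernel of the bottom arrow is the image of $\mathrm{Br}(K)$, by (3) for $U'$. Consequently every $b\in H^2(U')$ can be written as
$$b=\mathrm{cor}(p^*a)+c\qquad\text{with }a\in H^2(U),\ c\in\mathrm{Br}(K).$$
For $u\in U(\mathbf A_L)^{\mathrm{Br}}$, reciprocity, (1) and (2) give
$$\langle\Phi(u),b\rangle=\langle\Phi(u),\mathrm{cor}(p^*a)\rangle=\langle\Phi(u)_L,p^*a\rangle=\langle u,a\rangle=0.$$
This proves the inclusion. ∎

## 5. Proof of the Theorem

The variety $X'$ is geometrically connected, since $\overline{X'}=\prod_\iota X_\iota$. So Proposition 2 applies to both $X$ and $X'$. Let $x\in X(\mathbf A_L)$.

Suppose that $x\in X(\mathbf A_L)^{\mathrm{et,Br}}$. Write $x=f(u)$ with $f\colon U\to X$ and $u$ as in Proposition 2(ii). By Proposition 3, $U'$ is geometrically simply connected and $\Phi(u)\in U'(\mathbf A_K)^{\mathrm{Br}}$. The morphism $R_{L/K}f\colon U'\to X'$ sends $\Phi(u)$ to $\Phi(x)$. By Proposition 2, $\Phi(x)\in X'(\mathbf A_K)^{\mathrm{et,Br}}$.

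Conversely, suppose that $\Phi(x)\in X'(\mathbf A_K)^{\mathrm{et,Br}}$. Write $\Phi(x)=g(w)$ with $g\colon W\to X'$ and $w$ as in Proposition 2(ii). Then $W_L$ is geometrically simply connected over $L$, and $w_L\in W_L(\mathbf A_L)^{\mathrm{Br}}$ by (1). By (2) for $X$, the morphism $p\circ g_L\colon W_L\to X$ sends $w_L$ to $x$. By Proposition 2, $x\in X(\mathbf A_L)^{\mathrm{et,Br}}$. ∎

**Remark.** Unlike smoothness, connectedness cannot be dropped. Take $K=\mathbf Q$, $L=\mathbf Q(\sqrt{-1})$ and $X=\operatorname{Spec}L\sqcup\operatorname{Spec}L$. Let $x$ be the first point at every finite place and the second point at the complex place. It differs from a rational point only at a complex place, so $x\in X(\mathbf A_L)^{\mathrm{et,Br}}$. But the real coordinate of $\Phi(x)$ lies on a different component of $X'$ from its finite coordinates. By Lemma 1, $\Phi(x)$ is not even in $X'(\mathbf A_{\mathbf Q})^{\mathrm{Br}}$.

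## References

[Ca] Y. Cao, *Sous-groupe de Brauer invariant et obstruction de descente itérée*, Algebra Number Theory 14 (2020).

[CDX] Y. Cao, C. Demarche, F. Xu, *Comparing descent obstruction and Brauer–Manin obstruction for open varieties*, Trans. Amer. Math. Soc. 371 (2019).

[CF] J. W. S. Cassels, A. Fröhlich (eds.), *Algebraic Number Theory*, Academic Press, 1967.

[CH] S. Chen, K. Huang, *Remarks on Brauer–Manin obstruction for Weil restrictions*, arXiv:2604.10498.

[CL] Y. Cao, Y. Liang, *Étale Brauer–Manin obstruction for Weil restrictions*, arXiv:2202.04383.

[CP] J.-L. Colliot-Thélène, B. Poonen, *Algebraic families of nonzero elements of Shafarevich–Tate groups*, J. Amer. Math. Soc. 13 (2000).

[CS] J.-L. Colliot-Thélène, A. N. Skorobogatov, *The Brauer–Grothendieck Group*, Springer, 2021.

[EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 28 (1966) and 32 (1967).

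[HSk] D. Harari, A. N. Skorobogatov, *Descent theory for open varieties*, arXiv:1012.1765.

[HSt] D. Harari, J. Stix, *Descent obstruction and fundamental exact sequence*, arXiv:1005.1302.

[LLZ] Y. Liang, X. Liu, H. Zhang, *Unramified Brauer groups of symmetric products and the Brauer–Manin obstructions*, arXiv:2601.06872.

[Mi] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[Pr] J. P. Pridham, *Non-abelian reciprocity laws and higher Brauer–Manin obstructions*, arXiv:1704.03021.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[SGA4½] P. Deligne, *Cohomologie étale*, Lecture Notes in Math. 569, Springer, 1977.

[Sk] A. N. Skorobogatov, *Torsors and Rational Points*, Cambridge University Press, 2001.

[St] M. Stoll, *Finite descent obstructions and rational points on curves*, Algebra Number Theory 1 (2007).

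[SZ] A. N. Skorobogatov, Yu. G. Zarhin, *The Brauer group and the Brauer–Manin set of products of varieties*, J. Eur. Math. Soc. 16 (2014).

[Zh] H. Zhang, *Brauer–Manin obstruction for Weil restrictions*, arXiv:2610.33736.
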